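\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage{mathrsfs}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\HH{\mathscr H}
\newcommand\X{\mathscr X}
\newcommand\Tr{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[]{Corners of Hermitian matrices, Schur polynomials, and splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Hermitian matrix of order $N$ be drawn uniformly from among those with a
given simple spectrum. Olshanski expressed the joint density of the eigenvalues
of its $K\times K$ corner through a determinant of B-splines. We give a short
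proof of his formula, including the constant, by comparing moments. Averaging
over the corner is an operator on symmetric polynomials whose matrix in the
Schur basis is triangular and symmetric, hence diagonal. One row reduction then
produces the splines. The proof uses neither the
Harish-Chandra--Itzykson--Zuber integral nor the known density for $K=N-1$, and
it involves no Jacobian and no induction on $K$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sect1}

\noindent{\bf Corners and their spectra.} Write $\HH(N)$ for the Hermitian
matrices of order $N$ and $\X(N)$ for the cone of real vectors
$X=(x_1\le\dots\le x_N)$. The matrices with spectrum $X$ form one orbit of the
unitary group $U(N)$. The invariant probability measure $\mu_X$ on it, called
the {\it orbital measure}, is the law of $UXU^*$, where $U$ is Haar distributed
and $X$ is regarded as a diagonal matrix.

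Fix $K$ with $1\le K\le N-1$, and let $p^N_K:\HH(N)\to\HH(K)$ extract the upper
left corner. The image of $\mu_X$ is a mixture of orbital measures,
$$
p^N_K(\mu_X)=\int_{\X(K)}\mu_A\,\nu_{X,K}(dA),
$$
and the mixing measure $\nu_{X,K}$ is known as its {\it radial part}. Passing to
spectra on both sides, we see that $\nu_{X,K}$ is the law of the ordered
eigenvalues $A=(a_1\le\dots\le a_K)$ of the corner of $UXU^*$.

\medskip

\noindent{\bf Main result.} Suppose the $x_i$ are distinct. Okounkov noticed
that the density of $\nu_{X,1}$ is the B-spline with knots $x_1,\dots,x_N$, see
\cite[Proposition 8.2]{OV}. For general $K$, Olshanski \cite[Theorem 3.3]{Ols}
found the density as an explicit multiple of the product of two determinants:
the Vandermonde determinant and a determinant of B-splines. His result is
Theorem \ref{thm3.A} below, and our purpose is to give it a simpler proof.

We integrate an arbitrary Schur polynomial $s_\la(A)$ against $\nu_{X,K}$ and
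against the proposed density. Both integrals turn out to be the same multiple of
$s_\la(X)$, and the theorem follows because the measures have compact support.

\medskip

\noindent{\bf Earlier proofs.} I know of two approaches. The one in \cite{Ols}
begins with the case $K=N-1$. That case is obtained either from the
Harish-Chandra--Itzykson--Zuber (HCIZ) integral or by a Jacobian computation, as
in Baryshnikov \cite{Bar}. The successive corners are then treated as a Markov
chain, and $K$ is lowered one unit at a time by integrating a determinant over
an interlacing domain. Kuijlaars \cite[\S3]{Kui} gives a general form of this
step, up to normalization.

The second approach is due to Faraut \cite{Far}; see also Zubov \cite{Zub} and
Belin--Fu--La Rocca \cite[\S2.2]{BFL}. It handles all $K$ at once. One writes
the Laplace transform of $\mu_X$ by the HCIZ formula and resolves the
indeterminacy that arises when $N-K$ of its arguments tend to $0$. The resulting
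determinant is reduced to one of order $K$, and the radial part is recovered by
means of the HCIZ formula for $U(K)$.

Of these steps we keep only Faraut's reduction of the determinant, which we
apply to powers instead of exponentials. No limit has to be taken first, since
the required determinant is already the numerator of $s_\la(X)$. The only
integral over matrices that we evaluate directly is a Gaussian one.

\medskip

\noindent{\bf Moments of the radial part.} The moment formula on which the proof
rests, Proposition \ref{prop3.A}, is not new. It is an instance of the
functional equation for characters, and it has a version for Jack polynomials,
see Gorin--Marcus \cite[Proposition 3.2]{GM}. A discrete analogue is used by
Borodin--Olshanski \cite{BO}. We prove the formula from scratch, without
representation theory. The idea of playing triangularity against the symmetry of
a generating function comes from Takemura's treatment of zonal polynomials
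through Wishart matrices \cite{Tak} and from Macdonald's construction of his
polynomials \cite[Chapter VI]{Mac}. The contribution of this note is to apply
that idea directly to corners and to observe that the spline formula then
follows at once.

\section{Preliminaries}\label{sect2}

Put $V(x_1,\dots,x_n)=\prod_{i<j}(x_j-x_i)$. For a partition
$\la=(\la_1\ge\dots\ge\la_n\ge0)$, the {\it Schur polynomial\/} in $n$ variables
is
\begin{equation}\label{eq2.A}
s_\la(x_1,\dots,x_n)=\frac{\det[x_i^{l_j}]_{i,j=1}^n}{V(x_1,\dots,x_n)},
\qquad l_j=\la_{n+1-j}+j-1.
\end{equation}
We use four elementary properties, see \cite[Chapter I, \S\S3--4]{Mac}.

\begin{itemize}
\item[(S1)] The $s_\la$ form a basis of the symmetric polynomials in $n$
variables. Each $s_\la$ is homogeneous of degree $|\la|=\sum\la_i$, and its
lexicographically leading monomial is $x^\la=x_1^{\la_1}\cdots x_n^{\la_n}$.

\item[(S2)] If $\la_n=0$, then
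$s_\la(x_1,\dots,x_{n-1},0)=s_\la(x_1,\dots,x_{n-1})$.

\item[(S3)] With $1^n=(1,\dots,1)$, one has
$s_\la(1^n)=V(l_1,\dots,l_n)/V(0,\dots,n-1)$.

\item[(S4)] Uniformly for $X,Z$ in compact subsets of $(-1,1)^n$,
$$
\prod_{i,k=1}^n\frac1{1-x_iz_k}=\sum_{d\ge0}\,\sum_{|\la|=d}s_\la(X)s_\la(Z).
$$
\end{itemize}
The first two are read off from \eqref{eq2.A}. For the third, set $x_i=q^{i-1}$
and let $q\to1$. The fourth is the power series expansion of Cauchy's
determinant $\det[(1-x_iz_k)^{-1}]$.

The {\it divided difference\/} of order $m\ge0$ of a function $f$ at points
$y_0<\dots<y_m$ is
\begin{equation}\label{eq2.B}
f[y_0,\dots,y_m]=\sum_{i=0}^m\frac{f(y_i)}{\prod_{r\ne i}(y_i-y_r)}.
\end{equation}
This is the coefficient of $x^m$ in the Lagrange interpolation polynomial of
$f$. Hence it equals $0$ when $f$ is a polynomial of degree less than $m$, and
it equals $1$ when $f(x)=x^m$.

For $m\ge1$, the {\it B-spline\/} with knots $y_0,\dots,y_m$, normalized as in
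Curry--Schoenberg \cite{CS} and in \cite{Ols}, is
\begin{equation}\label{eq2.C}
M(a;y_0,\dots,y_m)=m\sum_{i:\,y_i>a}\frac{(y_i-a)^{m-1}}{\prod_{r\ne i}(y_i-y_r)}.
\end{equation}
It vanishes outside $[y_0,y_m]$: to the right the sum is empty, and to the left
it is a divided difference of a polynomial of degree $m-1$. Its moments are
classical.

\begin{lemma}\label{lemma2.A}
Let $f(x)=x^{l+m}$, where $l=0,1,2,\dots$. Then
$$
f[y_0,\dots,y_m]=\binom{l+m}{m}\int_\R a^l\,M(a;y_0,\dots,y_m)\,da.
$$
\end{lemma}

\begin{proof}
By Taylor's formula, $f(y)$ differs by a polynomial of degree less than $m$ from
$$
\binom{l+m}{m}\int_{y_0}^y m(y-a)^{m-1}a^l\,da.
$$
Substitute this expression into \eqref{eq2.B} and compare with \eqref{eq2.C}.
\end{proof}

\section{Projections of orbital measures and their moments}\label{sect3}

From now on $1\le K\le N-1$ and $m=N-K$.

\begin{proposition}\label{prop3.A}
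For $X\in\X(N)$ and any partition $\la$ with at most $K$ nonzero parts,
\begin{equation}\label{eq3.A}
\int_{\X(K)} s_\la(A)\,\nu_{X,K}(dA)=\frac{s_\la(1^K)}{s_\la(1^N)}\,s_\la(X).
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection of $\C^N$ onto the first $K$ coordinates.
Allow $X$ to be any vector of $\R^N$, and put $B=PUXU^*P$. For a symmetric
polynomial $f$ in $N$ variables, let $f(B)$ be its value at the eigenvalues of
$B$, and define
$$
(Tf)(X)=\E f(B).
$$
By the invariance of Haar measure, $Tf$ is a symmetric function of
$x_1,\dots,x_N$.

{\it Step\/} 1: {\it $T$ is triangular in the Schur basis.} The matrix $B$ has
the same characteristic polynomial as $X\Pi$, where $\Pi=U^*PU$. So the
elementary symmetric polynomial $e_r(B)$ is the sum of the principal minors of
$X\Pi$ of order $r$:
$$
e_r(B)=\sum_{|I|=r}\det[\Pi_{ij}]_{i,j\in I}\,\prod_{i\in I}x_i.
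$$
Only monomials of $e_r(X)$ occur on the right. Consequently, if
$f=e_{r_1}e_{r_2}\cdots$, then $Tf$ is a polynomial all of whose monomials occur
in $f$. The usual procedure of subtracting leading terms writes $s_\la$ as a
linear combination of such products, each of degree $|\la|$ and with no monomial
higher than $x^\la$. Thus $Ts_\la$ is homogeneous of degree $|\la|$ and has no
monomial higher than $x^\la$. By (S1),
$$
Ts_\la=\sum_{|\ka|=|\la|}t_{\la\ka}\,s_\ka, \qquad
t_{\la\ka}=0 \quad\text{for $\ka>\la$}.
$$
Here and in the next step, $\la$ and $\ka$ range over the partitions with at
most $N$ nonzero parts, ordered lexicographically.

{\it Step\/} 2: {\it The matrix $[t_{\la\ka}]$ is symmetric.} For
$X,Z\in(-1,1)^N$ set
$$
\Phi(X,Z)=\E\prod_{k=1}^N\det(1-z_kB)^{-1}.
$$
Since $\|B\|\le\max|x_i|<1$, we may expand the product by (S4) and average term
by term:
\begin{equation}\label{eq3.B}
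\Phi(X,Z)=\sum_{d\ge0}\,\sum_{|\la|=|\ka|=d}t_{\la\ka}\,s_\ka(X)s_\la(Z).
\end{equation}

If $g\in\C^N$ has the Gaussian density $\pi^{-N}e^{-g^*g}$ and $C$ is a fixed
Hermitian matrix with $\|C\|<1$, then $\E e^{g^*Cg}=\det(1-C)^{-1}$, as one sees
by diagonalizing $C$. Let $G$ be the matrix whose columns $g_1,\dots,g_N$ are
copies of $g$, independent of one another and of $U$. Put $R=G^*PU$, so that
$G^*BG=RXR^*$. Then
\begin{equation}\label{eq3.C}
\Phi(X,Z)=\E\exp\Big(\sum_k z_k\,g_k^*Bg_k\Big)
=\E\exp\Big(\sum_{k,i}z_kx_i\,|R_{ki}|^2\Big).
\end{equation}

The law of $R$ is invariant under unitary multiplication on the left (because of
$G^*$) and on the right (because of $U$). Hence $R$ is distributed as
$W_1\Sigma W_2$, where $\Sigma$ is the diagonal matrix of its singular values
and $W_1,W_2$ are Haar unitaries, independent of each other and of $\Sigma$. It
follows that $R^*$ has the same law as $R$, and \eqref{eq3.C} gives
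$\Phi(X,Z)=\Phi(Z,X)$. Comparing the terms of degree $2d$ in \eqref{eq3.B}, we
obtain $t_{\la\ka}=t_{\ka\la}$.

{\it Step\/} 3. A symmetric triangular matrix is diagonal, so
$Ts_\la=t_{\la\la}s_\la$. Now let $\la$ have at most $K$ nonzero parts. The
spectrum of $B$ consists of $A$ and $m$ zeros, so by (S2) the left-hand side of
\eqref{eq3.A} is $(Ts_\la)(X)$. Finally, $X=1^N$ gives $B=P$, whence
$t_{\la\la}s_\la(1^N)=s_\la(1^K)$.
\end{proof}

\begin{remark}
A reader willing to use representation theory may replace the above proof by
the following classical argument. The polynomial $s_\la$ is the character of an
irreducible representation $\pi_\la$ of $U(N)$, which extends polynomially and
multiplicatively to all $N\times N$ matrices. By Schur's lemma,
$\E\,\pi_\la(UXU^*)$ is the scalar $s_\la(X)/s_\la(1^N)$. Multiply by
$\pi_\la(P)$ and take the trace.
\end{remark}

For $\la$ with at most $K$ nonzero parts, let $l_1<\dots<l_K$ be the exponents
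in \eqref{eq2.A} for $n=K$. For $n=N$ the same partition has the exponents
\begin{equation}\label{eq3.D}
0,\ 1,\ \dots,\ m-1,\ l_1+m,\ \dots,\ l_K+m.
\end{equation}
Set
$$
b_\la=\prod_{j=1}^K\binom{l_j+m}{m}, \qquad
c_{N,K}=b_\varnothing=\prod_{i=1}^{K-1}\binom{N-K+i}{i}.
$$

\begin{corollary}\label{cor3.A}
The integral in \eqref{eq3.A} equals $c_{N,K}\,s_\la(X)/b_\la$.
\end{corollary}

\begin{proof}
The value of $V$ at \eqref{eq3.D} is
$V(0,\dots,m-1)\,V(l_1,\dots,l_K)\,(m!)^K\,b_\la$. By (S3), the quantity
$b_\la s_\la(1^K)/s_\la(1^N)$ therefore does not depend on $\la$. For
$\la=\varnothing$ it equals $c_{N,K}$.
\end{proof}

\begin{theorem}[Olshanski]\label{thm3.A}
Let $x_1<\dots<x_N$ and $1\le K\le N-1$. Then $\nu_{X,K}$ has a density relative
to Lebesgue measure on $\X(K)$, namely
\begin{equation}\label{eq3.E}
c_{N,K}\,\frac{V(A)\,\det\left[M(a_j;x_i,\dots,x_{N-K+i})\right]_{i,j=1}^K}
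{\prod\limits_{j-i\ge N-K+1}(x_j-x_i)}\,.
\end{equation}
\end{theorem}

\begin{proof}
Denote the function \eqref{eq3.E} by $\rho(A)$ and its denominator by $D$, and
abbreviate $M_i(a)=M(a;x_i,\dots,x_{i+m})$.

{\it Step\/} 1: {\it The moments of $\rho$.} Let $\la$ have at most $K$ nonzero
parts, and let $f_1,\dots,f_N$ be the powers of $x$ with exponents
\eqref{eq3.D}. By definition,
$$
\det[f_j(x_i)]_{i,j=1}^N=V(X)\,s_\la(X).
$$
Following Faraut, we pass to divided differences: replace each entry $f_j(x_i)$
by
$$
f_j[x_{\max(1,i-m)},\dots,x_i].
$$
By \eqref{eq2.B}, this multiplies the matrix on the left by a lower triangular
matrix with determinant $\prod_{0<i-r\le m}(x_i-x_r)^{-1}$. Hence the new matrix
has determinant $D\,s_\la(X)$.

Its $i$th row consists of divided differences of order $\min(i-1,m)$. For
$j\le m$ we have $f_j(x)=x^{j-1}$, so the $j$th column has $1$ on the diagonal
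and zeros below it. The determinant therefore equals the lower right
$K\times K$ minor, whose entries are $f_{m+j}[x_i,\dots,x_{i+m}]$. Lemma
\ref{lemma2.A} and the integral form of the Cauchy--Binet formula (Andr\'eief's
identity) now give
\begin{align*}
D\,s_\la(X)&=b_\la\det\left[\int_\R a^{l_j}M_i(a)\,da\right]_{i,j=1}^K\\
&=b_\la\int_{\X(K)}\det[a_k^{l_j}]_{k,j=1}^K\,\det[M_i(a_k)]_{i,k=1}^K\,dA.
\end{align*}
Since $\det[a_k^{l_j}]=s_\la(A)V(A)$, this says that
$$
\int_{\X(K)}s_\la(A)\rho(A)\,dA=c_{N,K}\,s_\la(X)/b_\la .
$$

{\it Step\/} 2: {\it Conclusion.} By Step 1, Corollary \ref{cor3.A} and (S1),
every symmetric polynomial has the same integral against $\nu_{X,K}$ as against
the finite signed measure $\rho(A)dA$. Both measures are concentrated on the
compact set $Q=\X(K)\cap[x_1,x_N]^K$. Indeed, the operator inequalities
$x_1\le UXU^*\le x_N$ pass to the corner, and all the $M_i$ vanish outside
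$[x_1,x_N]$. The symmetric polynomials form an algebra that contains the
constants and separates the points of $Q$, since $A$ is determined by the
coefficients of $\prod_j(z-a_j)$. By the Stone--Weierstrass theorem this algebra
is dense in $C(Q)$, so the two measures coincide.
\end{proof}

\end{document}
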